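\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper,margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bY}{\boldsymbol{Y}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\oY}{\overline{\boldsymbol{Y}}}
\newcommand{\ib}{\bar{\imath}}
\newcommand{\HO}{H_\Omega}
\newcommand{\hH}{\widehat{H}}
\newcommand{\rk}{\operatorname{rk}}
\allowdisplaybreaks

\title{Secure GDoF with Finite Precision CSIT Beyond the $Z$-channel:\\ How Far Do Random Codes Go?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan and Jafar found the secure generalized degrees of freedom (GDoF) region of the $Z$ interference channel under finite precision channel state information at the transmitters (CSIT), and showed that structured codes bring no gain there. How far does this conclusion extend? We give the secure GDoF region of the fully connected two user interference channel in closed form, for all values of its four channel strengths. More generally, for any number of users, if each transmitter is heard by at most two receivers, then the region is given by a finite linear program, and Gaussian random codes come within $O(\log\log P)$ bits of the secure capacity region. This settles the many-to-one channel as well. The converse uses a formula for the entropy of a received signal in place of sum-set inequalities. For unrestricted networks no computable characterization of this kind exists: by a reduction from almost entropic matroids, membership in the secure GDoF region is undecidable.
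\end{abstract}

\section{Introduction}
With perfect CSIT, a jammer can align a lattice codeword with a confidential one, so that a receiver can remove their sum without learning either. This idea underlies many secure DoF and GDoF results \cite{HY,XU,CG}. It requires accurate knowledge of the channel, and it is natural to ask what remains of it when CSIT has only finite precision. The difficulty is the converse, which must account for every structure that a code might have.

The known converses use the Aligned Images bounds of Davoodi and Jafar \cite{DJ} and the sum-set inequalities derived from them \cite{DJsum}. Chan, Geng and Jafar \cite{CGJ} identified a weak interference regime in which power control, Gaussian jamming and treating interference as noise are optimal. Chan and Jafar \cite{CJ} allowed arbitrary strengths in the two user channel with one cross link removed, the $Z$-channel, and proved that the gain of lattice alignment vanishes. Their work is the closest to ours. They also pointed out that one additional interferer may already be too much for the known sum-set inequalities. Their study of the symmetric $3$-to-$1$ channel \cite{CJ3} settles some parameter regimes and leaves the rest dependent on conjectured inequalities.

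Restoring the missing cross link also changes the optimal scheme. As an example, let the direct links have strength $1$ and the cross links strength $4/3$. Each transmitter is then stronger at the wrong receiver. Let Transmitter 1 send a message of $2/3$ GDoF with power $P^{-1/3}$, together with noise of power $P^{-1}$. Let Transmitter 2 send, at full power, a random word from a Gaussian codebook of $2/3$ GDoF. Receiver 1 decodes both codewords. At Receiver 2 the noise fills the lowest $1/3$ of the signal levels, the jamming codeword fills the remaining $2/3$, and the message is hidden. So it pays to decode a jamming signal, although nothing is aligned. We will see that $2/3$ is the optimal sum GDoF.

Our results follow from one structural fact. In any secure code, each receiver has a \emph{floor}, a signal level that may vary over time. Above the floor the receiver can resolve every input separately. Below it, all levels are filled with randomness that is independent of the messages. When each transmitter is heard by at most two receivers, this fact reduces the problem to a linear program (Theorem \ref{thm:lp}). We solve the program for the general two user channel (Theorem \ref{thm:two}) and the many-to-one channel (Theorem \ref{thm:many}). Both contain the main theorem of \cite{CJ}. The conjectured inequalities of \cite{CJ3} are not needed, and we do not address them. The same structural fact shows that the problem for arbitrary networks is undecidable (Theorem \ref{thm:und}).

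Several ingredients come from earlier work. The collision estimate in Lemma \ref{lem:formula} is that of \cite{DJ}, and the resulting formula is an entropy analogue of the dimension profiles of projection theory \cite{Fal}. Jamming with a decodable codebook is known as noise forwarding or interference assisted secrecy \cite{LE,TLSP}. The secrecy analysis uses multiple access resolvability \cite{St}. Embedding matroids and entropy functions in networks is an idea from network coding \cite{DFZ,ChG}, and the undecidable problem that we embed is due to Yashfe \cite{Ya}.

Sections \ref{sec:model} and \ref{sec:results} contain the model and the results. Achievability and converse for Theorem \ref{thm:lp} are in Sections \ref{sec:ach} and \ref{sec:conv}, and Theorem \ref{thm:two} is derived in Section \ref{sec:two}. Section \ref{sec:concl} concludes. The remaining proofs are in the appendices.

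\emph{Notation:} We write $[n]=\{1,\dots,n\}$, $x^+=\max\{x,0\}$ and $\bX=(X(t))_{t\in[n]}$. The tuple of all messages is $W$, and $W_{-i}$ omits $W_i$. Logarithms are to base 2, and $L=\frac12\log P\ge2$. Implied constants depend only on the network and on $\Delta,f_{\max}$ below, never on $n$ or $P$.

\section{System Model}\label{sec:model}
\subsection{The Gaussian Interference Channel}
There are $K\ge2$ users, and Receiver $i$ observes
\begin{equation}
Y_i(t)=\sum_{k=1}^K G_{ik}(t)\sqrt{P^{\alpha_{ik}}}\,X_k(t)+Z_i(t),
\end{equation}
where $\alpha_{ik}\ge0$ and the $Z_i(t)$ are independent standard Gaussians. We say that Receiver $i$ \emph{hears} Transmitter $k$ if $\alpha_{ik}>0$. Terms with $\alpha_{ik}=0$ may be kept or deleted, and all results hold either way.

The messages $W_k$ are independent and uniform. Transmitter $k$ forms $\bX_k\in\mathbb{R}^n$ from $W_k$ and private randomness, subject to $\E\|\bX_k\|^2\le n$. The model includes helpers (users whose receiver hears nobody) and external eavesdroppers (users whose transmitter nobody hears).

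\subsection{Finite Precision CSIT}
The set $\G$ of all coefficients $G_{ik}(t)$ is known to the receivers and is independent of the messages, inputs and noise. As in \cite{DJ,CJ}, it satisfies the bounded density assumption. That is, all magnitudes lie in $(1/\Delta,\Delta)$, and the joint density of any $s$ coefficients, given any finite set of the others, is at most $f_{\max}^s$.

\subsection{Secure GDoF Region}
A tuple $(R_k)$ is achievable if for every $\epsilon>0$ there is a code of some length $n$ with at least $2^{nR_k}$ messages for User $k$, error probabilities at most $\epsilon$, and
\begin{equation}
I(W_{-i};\bY_i\mid\G)\le n\epsilon\qquad\text{for all }i\in[K].
\end{equation}
The closure of the set of achievable tuples is $\mathcal{C}_P$. The secure GDoF region $\D$ consists of the limits $\lim_{P\to\infty}R(P)/L$ with $R(P)\in\mathcal{C}_P$.

\subsection{Networks of Degree Two}
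A network has \emph{degree two} if every transmitter is heard by at most two receivers. A receiver may hear any number of transmitters. In such a network, assign to each transmitter exactly two receivers, including all that hear it. Let $\M_i$ be the set of transmitters to which Receiver $i$ is assigned. For $k\in\M_i$ we call $(i,k)$ a \emph{link}, and we write $\ib$ for the other receiver assigned to $k$.

For a vector of \emph{floors} $u\in\mathcal{U}=\prod_i[0,\max_k\alpha_{ik}]$, a link $(i,k)$ and a set $S\subseteq\M_i$, define
\begin{gather}
\delta_{ik}=(\alpha_{ik}-u_i)^+,\qquad e_{ik}=(u_i-\alpha_{ik})^+,\qquad b_{ik}=(\delta_{ik}-\delta_{\ib k})^+,\label{eq:defs}\\
c_i(S)=\min\Big\{u_i,\ \min_{k\in\M_i}\big(e_{ik}+b_{\ib k}\mathbf{1}\{k\in S\}\big)\Big\}.\label{eq:c}
\end{gather}
Receiver $i$ sees the top $\delta_{ik}$ levels of $X_k$ above its floor. Of these, a band of $b_{ik}$ levels lies below the floor of the other receiver. The quantity $c_i(S)$ is the gap under the floor $u_i$ that opens when the bands $b_{\ib k}$, $k\in S$, are left empty.

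\section{Results}\label{sec:results}
\subsection{The Two User Interference Channel}
\begin{theorem}\label{thm:two}
Let $K=2$, $\mu_1=\alpha_{11}-\alpha_{21}$, $\mu_2=\alpha_{22}-\alpha_{12}$ and $\sigma=\mu_1+\mu_2$. Then $\D$ is the set of pairs in $\mathbb{R}_+^2$ that are dominated, coordinatewise, by a point of the segment joining
\[
\big(d_1^*,\ (\sigma-\alpha_{11})^+\big)\qquad\text{and}\qquad\big((\sigma-\alpha_{22})^+,\ d_2^*\big),
\]
where $d_1^*,d_2^*$ are as follows.
\begin{enumerate}
\item Regime 1: $\sigma\ge0$.
\[
d_1^*=\min\{\alpha_{11},\ \mu_1+\mu_2^+\},\qquad d_2^*=\min\{\alpha_{22},\ \mu_2+\mu_1^+\}.
\]
\item Regime 2: $\sigma<0$.
\[
d_1^*=\big(\min\{\alpha_{11},\ \sigma+\alpha_{12},\ \mu_1^+-\sigma\}\big)^+,\qquad
d_2^*=\big(\min\{\alpha_{22},\ \sigma+\alpha_{21},\ \mu_2^+-\sigma\}\big)^+.
\]
\end{enumerate}
\end{theorem}

\subsection{All Networks of Degree Two}
\begin{theorem}\label{thm:lp}
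In a network of degree two, a tuple $d\in\mathbb{R}_+^K$ belongs to $\D$ if and only if $d_i=0$ whenever $i\notin\M_i$, and there are a random vector $u\in\mathcal{U}$ and numbers $J_{ik}\ge0$, one for each link, such that for all $i$ and all nonempty $S\subseteq\M_i$,
\begin{align}
d_i\mathbf{1}\{i\in S\}+\sum_{k\in S}J_{ik}&\le\E\max_{k\in S}b_{ik},\label{eq:dec}\\
\sum_{k\in S}J_{\ib k}&\ge\E\,c_i(S).\label{eq:jam}
\end{align}
One may take $u_i=0$ at all receivers that hear no unintended transmitter.

Moreover, every point of $\mathcal{C}_P$ is within $O(\log\log P)$ of $L\D$. For every $d\in\D$, Gaussian codebooks with random binning achieve the rates $(Ld_k-O(1))^+$.
\end{theorem}

These conditions form a finite linear program. Indeed, $\mathcal{U}$ can be cut into finitely many polytopes on each of which all functions in \eqref{eq:dec} and \eqref{eq:jam} are affine. Replacing $u$ by a random vertex of its polytope, with conditional mean $u$, preserves every expectation. So $u$ may be supported on a fixed finite set.

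\subsection{The Many-to-One Channel}
\begin{theorem}\label{thm:many}
Let $\alpha_{11}=\alpha$, let $\alpha_{1k}=\beta_k$ and $\alpha_{kk}=\gamma_k$ for $k\ge2$, and let all other strengths be zero. For nonempty $S\subseteq\{2,\dots,K\}$, put
\[
p_k(u)=\big(\gamma_k-(\beta_k-u)^+\big)^+,\qquad
\lambda_S=\max\Big\{\alpha,\ \max_{k\ge2,\,k\notin S}\beta_k,\ \max_{k\in S}(\beta_k-\gamma_k)\Big\}.
\]
Then $d\in\mathbb{R}_+^K$ is in $\D$ if and only if some random variable $u\in[0,\max\{\alpha,\beta_2,\dots,\beta_K\}]$ satisfies, for all $k\ge2$ and all such $S$,
\begin{equation}\label{eq:many}
d_1\le\E(\alpha-u)^+,\qquad d_k\le\E p_k(u),\qquad \sum_{k\in S}d_k\le\E\Big[\sum_{k\in S}p_k(u)-(u-\lambda_S)^+\Big].
\end{equation}
In the symmetric case $\gamma_k=1$, $\beta_k=\beta>0$, $\alpha>0$, the region is given by
\begin{equation}\label{eq:sym}
d_1\le\alpha,\qquad d_k\le\rho\ \ (k\ge2),\qquad\sum_{k\ge2}d_k\le(K-1)\rho-\theta\min\{1,(\beta-\alpha)^+\},
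\end{equation}
where $\theta=\min\{1,(\alpha-d_1)/\min\{\alpha,\beta\}\}$ and $\rho=1-(1-\theta)\min\{1,\beta\}$.
\end{theorem}

\subsection{Arbitrary Networks}
A matroid on $[N]$ is \emph{almost entropic} if its rank function is a pointwise limit of functions $S\mapsto H((\zeta_j)_{j\in S})$, where $\zeta_1,\dots,\zeta_N$ are finite random variables. Yashfe \cite{Ya} proved that no algorithm decides whether a given finite matroid is almost entropic.

\begin{theorem}\label{thm:und}
From a finite matroid one can compute a number $K$, strengths $(\alpha_{ik})\in\{0,1\}^{K\times K}$ and a rational tuple $d$, such that $d\in\D$ if and only if the matroid is almost entropic. Consequently no algorithm decides, given $K$, $(\alpha_{ik})$ and $d$, whether $d\in\D$.
\end{theorem}

\subsection{How Far Do Random Codes Go?}
\begin{enumerate}
\item The $Z$-channel has $(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})=(\alpha,\beta,0,1)$. If $\beta\le1+\alpha$, Theorem \ref{thm:two} gives the segment from $(\alpha,(1-\beta)^+)$ to $((\alpha-\beta)^+,\min\{1,1+\alpha-\beta\})$. Otherwise it gives $d_1\le\alpha$ and $d_2=0$. This recovers all four regimes of \cite[Theorem 1]{CJ}. We claim no novelty for the weak interference case $\mu_1,\mu_2\ge0$, for which see \cite{CGJ}.

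\item With direct strengths $1$ and cross strengths $\alpha$, the two user secure sum GDoF is
\[
2-2\alpha\ \ \text{for }0\le\alpha\le1,\qquad 2\alpha-2\ \ \text{for }1\le\alpha\le\tfrac43,\qquad(2-\alpha)^+\ \ \text{for }\alpha\ge\tfrac43.
\]
Throughout Regime 2 it is optimal for the users to take turns, with the idle user acting as a helper.

\item The scheme of Theorem \ref{thm:lp} never decodes a sum of codewords. Thus structured codes give no GDoF gain in any network of degree two. This includes the two user channel with any number of helpers.

\item In the networks of Theorem \ref{thm:und}, the joint entropies of the symbols of a single helper must reproduce the matroid. Finite precision CSIT thus prevents alignment between transmitters, but the dependence among the symbols of one transmitter can still matter.
\end{enumerate}

\section{Proof of Theorem \ref{thm:lp}: Achievability}\label{sec:ach}
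We first build a code whose equivocation and leakage are $O(1)$ bits per channel use, and then remove both by binning.

\subsection{Two Coding Lemmas}
The following lemmas are versions of standard random coding arguments. We include proofs because the coefficients need not be independent over time. Information densities are denoted by $\imath$.

\begin{lemma}\label{lem:random}
Consider a channel $q(y\mid C_1,\dots,C_M)$ with independent input laws. Let $\mathcal{B}$ consist of $M$ independent codebooks, where the $j$th has $N_j$ words drawn independently from the $j$th input law. Uniform indices $\vartheta$ select the words $C=(C_1,\dots,C_M)$, and $Y$ is the output. With $N_S=\prod_{j\in S}N_j$, and $q_Y$ the output law averaged over $\mathcal{B}$,
\begin{align}
H(\vartheta\mid Y,\mathcal{B})&\le M+\sum_{\emptyset\ne S\subseteq[M]}\E\big(\log N_S-\imath(C_S;Y\mid C_{S^c})\big)^+,\label{eq:pack}\\
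\E\,D(P_{Y|\mathcal{B}}\,\|\,q_Y)&\le M+\sum_{\emptyset\ne S\subseteq[M]}\E\big(\imath(C_S;Y)-\log N_S\big)^+.\label{eq:cover}
\end{align}
\end{lemma}
\begin{proof}
Let $\Sigma=\sum_{\vartheta'}q(Y\mid C(\vartheta'))$. The two left sides equal $\E\log\big(\Sigma/q(Y\mid C)\big)$ and $\E\log\big(\Sigma/(N_{[M]}q_Y(Y))\big)$. Grouping the $\vartheta'$ by the set $S$ of positions where they differ from $\vartheta$ gives
\[
\E[\Sigma\mid\vartheta,C,Y]\le\sum_{S\subseteq[M]} N_S\,q(Y\mid C_{S^c}).
\]
Now apply Jensen's inequality and $\log\sum_S2^{y_S}\le M+\sum_Sy_S^+$. For \eqref{eq:cover}, also exchange $S$ and $S^c$.
\end{proof}

\begin{lemma}\label{lem:bin}
Let $Q,V_1,\dots,V_K$ be independent, with each $V_k$ uniform on a finite set. Let $\bX_k\in\mathbb{R}^n$ be formed from $(V_k,Q)$ and private randomness, with $\E\|\bX_k\|^2\le n/(2K)$. Suppose that for every realization $g$ of the coefficients with magnitudes in $(1/\Delta,\Delta)$, and every $i$,
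\begin{equation}\label{eq:binhyp}
I(V_i;\bY_i\mid Q,\G=g)\ge nr_i,\qquad I(V_{-i};\bY_i\mid V_i,Q,\G=g)\le n\ell.
\end{equation}
Then $((r_k-\ell)^+)_{k\in[K]}\in\mathcal{C}_P$.
\end{lemma}
\begin{proof}
Use $B$ blocks of length $n$, with independent public copies of $Q$, and fix a small $\eta>0$. If $r_k>\ell$, User $k$ has $2^{Bn(r_k-\ell-\eta)}$ messages. Each message has a bin of $2^{Bn\ell}$ independent uniform sequences $V_k^B$, and a random member of the bin is sent. The other users send uniform sequences and no message.

Fix the coefficients. Averaged over the codebooks, the blocks are independent. Within a block, any information density of $V_k$ has variance bounded in terms of the alphabet size of $V_k$. By Chebyshev's inequality, threshold decoding therefore has error probability $O(1/B)$, where the constant may now depend on the block code and on $\eta$.

By the chain rule and independence, the leakage to Receiver $i$ is at most
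\[
\sum_{k\ne i}I(W_k;\bY_i^B,V_{-k}^B,Q^B\mid\mathcal{B}_k),
\]
where $\mathcal{B}_k$ is the codebook of User $k$. Apply \eqref{eq:cover} with $M=1$ to one bin. The relevant information density has mean at most $Bn\ell$ by \eqref{eq:binhyp}, so each term is $O(\sqrt B)$.

These bounds are uniform in the coefficients, so they hold after averaging over $\G$. By Markov's inequality, all power constraints hold with probability at least $1/2$ over the codebooks and $Q^B$. For large $B$, some realization therefore meets all requirements. Finally let $\eta\to0$.
\end{proof}

Inserting or deleting terms with $\alpha_{ik}=0$ changes the quantities in \eqref{eq:binhyp} by $O(n)$. To see this, let $\bY$ and $\bY'$ be the two outputs, with independent noises. Given either one, the other carries at most $h(\bY-\bY')-h(\bZ)=O(n)$ further bits about the inputs. We may thus assume that Receiver $i$ sees exactly the transmitters in $\M_i$.

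\subsection{The Scheme}
Let $(d,J,u)$ satisfy the conditions of Theorem \ref{thm:lp}, with $u$ finitely supported. Choose floors $u(1),\dots,u(n)$ whose empirical law is within $1/L$ of the law of $u$ in total variation. At time $t$, the quantities \eqref{eq:defs} and \eqref{eq:c} are evaluated at $u(t)$.

For each link $(i,k)$, draw a codebook of $\lceil2^{nLJ_{ik}}\rceil$ words with independent standard Gaussian entries. If $i=k$, draw one such codebook for each of the $\lceil2^{nLd_k}\rceil$ values of $V_k$. Let $Q$ be the collection of all codebooks. Transmitter $k$ picks a uniform word $C_{ik}$ for each of its two links, draws fresh standard Gaussian noise $N_k$, and sends
\[
X_k(t)=\frac1{\sqrt{6K}}\Big(\sum_{i:\,k\in\M_i}\sqrt{P^{-\delta_{\ib k}}}\,C_{ik}(t)+\sqrt{P^{-\max_i\delta_{ik}}}\,N_k(t)\Big).
\]
At Receiver $i$, the three parts of $X_k$ arrive with the following power exponents:
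\begin{equation}\label{eq:levels}
C_{ik}:\ u_i+b_{ik}\ \ (\text{if }b_{ik}>0),\qquad C_{\ib k}:\ u_i-e_{ik},\qquad N_k:\ u_i-e_{ik}-b_{\ib k}.
\end{equation}
Fix the coefficients. Every information density below is a sum of $n$ independent Gaussian information densities, so its variance is $O(n)$.

\emph{Decoding.} Apply \eqref{eq:pack} to the codebooks $(i,k)$, $k\in\M_i$. Averaged over the other codebooks, everything else is Gaussian noise of power $O(P^{u_i})$. By \eqref{eq:levels}, the density for a set $S$ has mean at least $nL\,\E\max_{k\in S}b_{ik}-O(n)$. By \eqref{eq:dec}, the equivocation is $O(n)$, and conditioning on the other codebooks can only lower it. Hence $I(V_i;\bY_i\mid Q)\ge nLd_i-O(n)$.

\emph{Secrecy.} Reveal the indices of the words $C_{ik}$, $k\in\M_i$, to Receiver $i$, and subtract these words. For each value of $V_{-i}$, apply \eqref{eq:cover} to the codebooks $(\ib,k)$, $k\in\M_i$. The remaining signal has power $O(P^{u_i})$. By \eqref{eq:levels} and \eqref{eq:c}, if the words with $k\in S$ are removed, then what is left, including the receiver noise, has power at least a constant times $P^{u_i-c_i(S)}$. So the density for $S$ has mean at most $nL\,\E c_i(S)+O(n)$. By \eqref{eq:jam}, the average divergence from a fixed Gaussian law is $O(n)$. Hence $I(V_{-i};\bY_i\mid V_i,Q)=O(n)$.

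Lemma \ref{lem:bin} now gives the rates $(Ld_k-O(1))^+$. \hfill$\square$

\section{Proof of Theorem \ref{thm:lp}: Converse}\label{sec:conv}
Sections \ref{sec:pre} and \ref{sec:useful} apply to every network. We write $\approx$ and $\lesssim$ for relations that hold up to $O(n\log L)$.

\subsection{Preliminaries}\label{sec:pre}
Take a code with $\epsilon\le1/L$. Since we only prove upper bounds on rates, we may increase them so that $nR_k=H(W_k)$. The rates are $O(L)$, so Fano's inequality and the secrecy constraint give
\begin{equation}\label{eq:fano}
I(W_i;\bY_i\mid\G)\approx nR_i,\qquad I(W_{-i};\bY_i\mid W_i,\G)\approx0.
\end{equation}

Let $a_{ik}=\lfloor\alpha_{ik}L\rfloor$ and $m_i=\max_ka_{ik}$. A \emph{profile} for Receiver $i$ is a vector $v\in\{0,\dots,m_i\}^n$, and $|v|=\sum_tv(t)$. The parts of the inputs that lie above $v$ are
\[
T_{ik}(v)=\Big(\big\lfloor2^{(a_{ik}-v(t))^+}X_k(t)\big\rfloor\Big)_{t\in[n]},\qquad T_i(v)=(T_{ik}(v))_{k\in[K]}.
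\]
We call $(a_{ik}-v(t))^+$ the \emph{depth} of $T_{ik}(v)$ at time $t$. A profile may be a random function of $(\bX,W)$, where $\bX$ denotes all inputs. In that case $T_i(v)$ is understood to include $v$, whose entropy is $O(n\log L)$. The array $\bX^\circ$ of the integer parts of all inputs has entropy $O(n)$, by the power constraint.

As in \cite{DJ}, we pass to a deterministic output. With $x_k(t)=\lfloor2^{a_{ik}}X_k(t)\rfloor$, let
\[
\overline Y_i(t)=\Big\lfloor\sum_kG_{ik}(t)\,2^{\alpha_{ik}L-a_{ik}}x_k(t)\Big\rfloor.
\]
The difference $Y_i(t)-Z_i(t)-\overline Y_i(t)$ is bounded. Therefore $H(\oY_i\mid\bY_i,\G)=O(n)$, and
\[
I(W,\bX;\bY_i\mid\oY_i,\G)\le h(\bY_i-\oY_i)-h(\bZ_i)=O(n).
\]
It follows that \eqref{eq:fano} holds with $\oY_i$ in place of $\bY_i$.

\subsection{Useful Lemmas}\label{sec:useful}
Fix a receiver $i$. For a tuple $V$ of messages, possibly empty, define
\[
f(V)=H(\oY_i\mid V,\G),\qquad \Phi(v\mid V)=H(T_i(v)\mid V)+\E|v|.
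\]
One way to describe the output is to give the inputs above $v$ and then spend $v(t)$ bits at each time. The first lemma says that the best such description is optimal.

\begin{lemma}\label{lem:formula}
Every random profile $v$ satisfies $f(V)\lesssim\Phi(v\mid V)$. Some random profile $U$ satisfies $f(V)\approx\Phi(U\mid V)$. If Receiver $i$ hears no unintended transmitter, one may take $U=0$.
\end{lemma}
\begin{proof}
Given $T_i(v)$ and $\G$, the output $\overline Y_i(t)$ has $O(2^{v(t)})$ possible values. This proves the first claim. In the situation of the last claim, $(\oY_i,\bX^\circ,\G)$ leaves $O(1)$ possibilities for each entry of $T_i(0)$, so $U=0$ works.

For the second claim, condition throughout on a value of $(V,\bX^\circ)$. Let $p$ be the law of the array $x=(x_k(t))$. For a fixed profile $w$, let $\tau_w(x)$ be the value of $T_i(w)$, and let $p_w$ be its law.

For $x,x'$ in the support of $p$, let $w(t)$ be the least nonnegative integer with
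\[
\max_k|x_k(t)-x_k'(t)|<2^{w(t)}.
\]
The integer parts of the inputs agree, so $w(t)\le m_i$ and $\tau_w(x')-\tau_w(x)\in\{-1,0,1\}^{Kn}$. For each $t$ with $w(t)\ge1$, select a $k$ with $|x_k(t)-x'_k(t)|\ge2^{w(t)-1}$. Given the unselected coefficients, $x$ and $x'$ can produce the same output only if each selected $G_{ik}(t)$ lies in an interval of length $4\cdot2^{-w(t)}$. This has probability at most $C^n2^{-|w|}$, where $C=4\max\{1,f_{\max}\}$.

Summing over $x'$, with $s$ ranging over $\{-1,0,1\}^{Kn}$, we get
\begin{equation}\label{eq:coll}
\E_\G\sum_{x'}p(x')\mathbf{1}\{\oY_i(x')=\oY_i(x)\}\le C^n\sum_{w,s}2^{-|w|}p_w(\tau_w(x)+s)\le C^n\pi(x)\,\omega(x),
\end{equation}
where
\[
\pi(x)=\max_w2^{-|w|}p_w(\tau_w(x)),\qquad\omega(x)=\sum_{w,s}\frac{p_w(\tau_w(x)+s)}{p_w(\tau_w(x))}.
\]
Each term of $\omega$ has expectation at most one, so $\E\,\omega(x)\le(m_i+1)^n3^{Kn}$. The sum on the left of \eqref{eq:coll} is the probability, given $\G$, of the output that $x$ produces. Applying Jensen's inequality first over $\G$ and then to $\log\omega$ gives
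\[
H(\oY_i\mid\G)\gtrsim\E[-\log\pi(x)]=\E|U|+\E[-\log p_U(\tau_U(x))],
\]
where $U=U(x)$ attains the maximum in $\pi(x)$.

The function $(w,\tau)\mapsto(m_i+1)^{-n}p_w(\tau)$ is a probability mass function. By Gibbs' inequality, the last expectation is therefore at least $H(U,\tau_U(x))-n\log(m_i+1)$. Average over $(V,\bX^\circ)$, and remove the conditioning on $\bX^\circ$ at a cost of $O(n)$.
\end{proof}

Let $U_i$ be the profile given by Lemma \ref{lem:formula} for $V=W_i$. We call it the \emph{floor} of Receiver $i$, and write $T_i=T_i(U_i)$ and $T_{ik}=T_{ik}(U_i)$. Let $\Omega=(\bX^\circ,U_1,\dots,U_K)$. Since $H(\Omega)\approx0$, conditioning on $\Omega$ changes entropies by $O(n\log L)$. A subscript $\Omega$ denotes this conditioning.

The next lemma is the key step. Decodability and secrecy force the same floor to be optimal whether no message, the desired message, or every message is given.

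\begin{lemma}\label{lem:floor}
For every receiver $i$, and every profile $v$ that is a function of $\Omega$,
\begin{align}
&\HO(W_i\mid T_i)\approx0,\qquad I_\Omega(W_{-i};T_i)\approx0,\label{eq:F1}\\
&\HO(T_i\mid T_i(v))\lesssim\E|v-U_i|&&\text{if }v\ge U_i,\label{eq:F2}\\
&\HO(T_i(v)\mid T_i,W)\gtrsim\E|U_i-v|&&\text{if }v\le U_i.\label{eq:F3}
\end{align}
\end{lemma}
\begin{proof}
By \eqref{eq:fano}, $f(W)\approx f(W_i)$ and $f(\emptyset)\approx f(W_i)+nR_i$. Together with Lemma \ref{lem:formula}, this gives
\begin{align*}
\Phi(U_i\mid W)&\le\Phi(U_i\mid W_i)\approx f(W)\lesssim\Phi(U_i\mid W),\\
\Phi(U_i\mid\emptyset)&\le\Phi(U_i\mid W_i)+nR_i\approx f(\emptyset)\lesssim\Phi(U_i\mid\emptyset).
\end{align*}
So both chains are tight. The first yields $I(W_{-i};T_i\mid W_i)\approx0$, and the second yields $I(W_i;T_i)\approx nR_i$. As the messages are independent, \eqref{eq:F1} follows.

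Tightness and the first claim of Lemma \ref{lem:formula} also give
\[
\Phi(U_i\mid\emptyset)\lesssim\Phi(v\mid\emptyset),\qquad\Phi(U_i\mid W)\lesssim\Phi(v\mid W).
\]
Given $\Omega$, the variable $T_i(v)$ is a function of $T_i$ if $v\ge U_i$, and it determines $T_i$ if $v\le U_i$. The two inequalities thus become \eqref{eq:F2} and \eqref{eq:F3}.
\end{proof}

The floors may depend on all the inputs, but conditioning on them leaves the transmitters almost independent.

\begin{lemma}\label{lem:split}
If $F_k,F_k'$ are finite entropy functions of $(\bX_k,W_k,\Omega)$, then
\begin{equation}\label{eq:split}
\HO(F_1,\dots,F_K\mid F_1',\dots,F_K')\approx\sum_k\HO(F_k\mid F_k').
\end{equation}
Moreover, for all $j\ne k$,
\begin{equation}\label{eq:rate}
\HO(W_k\mid T_{kk})\approx0,\qquad \HO(T_{kk}\mid T_{jk})\approx nR_k+\HO(T_{kk}\mid T_{jk},W_k).
\end{equation}
\end{lemma}
\begin{proof}
The pairs $\Xi_k=(\bX_k,W_k)$ are independent, so $I(\Xi_k;\Xi_1,\dots,\Xi_{k-1}\mid\Omega)\le H(\Omega)\approx0$. By data processing, the joint entropy of $(F_k,F'_k)_k$ given $\Omega$ is additive up to $O(n\log L)$, and so is that of $(F'_k)_k$. Subtracting proves \eqref{eq:split}.

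Now \eqref{eq:F1} gives $\HO(W_k\mid T_{kk})\approx0$ and $\HO(W_k\mid T_{jk})\approx nR_k$. Hence $I_\Omega(W_k;T_{kk}\mid T_{jk})\approx nR_k$, which is the second relation in \eqref{eq:rate}.
\end{proof}

\subsection{The Bounds for Degree Two}
If $i\notin\M_i$, then $T_{ii}$ is a function of $\Omega$, and \eqref{eq:rate} gives $nR_i\approx0$. For each link, define
\[
nL\,J_{ik}=\HO(T_{ik}\mid T_{\ib k},W_k).
\]
Let $\tilde\delta,\tilde e,\tilde b,\tilde c$ be the quantities \eqref{eq:defs} and \eqref{eq:c}, computed at each time from $a_{ik}$ and $U_i(t)$ in place of $\alpha_{ik}$ and $u_i$. Thus $T_{ik}$ has depth $\tilde\delta_{ik}$. Fix $i$ and a nonempty $S\subseteq\M_i$.

First raise the floor to $v=U_i+\max_{k\in S}\tilde b_{ik}$, which is at most $m_i$. For $k\in S$, the depth of $T_{ik}(v)$ is at most $\tilde\delta_{\ib k}$, so $T_{ik}(v)$ is a function of $(T_{\ib k},\Omega)$. Using \eqref{eq:rate}, \eqref{eq:split} and \eqref{eq:F2}, in this order,
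\begin{equation}\label{eq:conv1}
nR_i\mathbf{1}\{i\in S\}+nL\sum_{k\in S}J_{ik}\lesssim\sum_{k\in S}\HO(T_{ik}\mid T_{\ib k})\lesssim\HO(T_i\mid T_i(v))\lesssim\E\sum_t\max_{k\in S}\tilde b_{ik}(t).
\end{equation}

Next lower the floor to $v=U_i-\tilde c_i(S)\ge0$. Since $a_{ik}-U_i+\tilde e_{ik}=\tilde\delta_{ik}$, the depth of $T_{ik}(v)$ is at most $\tilde\delta_{ik}$ for $k\in\M_i\setminus S$. For $k\in S$ it is at most $\tilde\delta_{ik}+\tilde b_{\ib k}=\max\{\tilde\delta_{ik},\tilde\delta_{\ib k}\}$, and for $k\notin\M_i$ it is zero. So $T_i(v)$ is determined by $\Omega$, $T_i$ and $(T_{\ib k})_{k\in S}$. By \eqref{eq:F3},
\begin{equation}\label{eq:conv2}
\E\sum_t\tilde c_i(S)(t)\lesssim\HO(T_i(v)\mid T_i,W)\le\sum_{k\in S}\HO(T_{\ib k}\mid T_{ik},W_k)=nL\sum_{k\in S}J_{\ib k}.
\end{equation}

Let $u=(U_1(t),\dots,U_K(t))/L$ with $t$ uniform on $[n]$, and divide \eqref{eq:conv1} and \eqref{eq:conv2} by $nL$. The functions involved are homogeneous and Lipschitz, and $|a_{ik}/L-\alpha_{ik}|\le1/L$. Hence $(R/L,J,u)$ satisfies the conditions of Theorem \ref{thm:lp} up to $O((\log L)/L)$. By Lemma \ref{lem:formula}, we can have $u_i=0$ at all receivers that hear no unintended transmitter.

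These conditions form a fixed, feasible, finite linear system. Hoffman's bound \cite{Hof} states that the distance from a point to the solution set of such a system is at most a constant times the largest violation. So $R/L$ is within $O((\log L)/L)$ of the polytope described in the theorem. Together with Section \ref{sec:ach}, this proves Theorem \ref{thm:lp}. \hfill$\square$

\section{Proof of Theorem \ref{thm:two}}\label{sec:two}
\subsection{Reduction to One Parameter}
Here $\M_1=\M_2=\{1,2\}$, and $e_{i1}e_{i2}=0$ on $\mathcal{U}$. Combine \eqref{eq:dec} at Receiver 1 with \eqref{eq:jam} at Receiver 2, for $S=\{1\}$ and for $S=\{1,2\}$. This gives $d_1\le\min\{\E\varphi_1,\E\psi_1\}$, where
\[
\varphi_1=(b_{11}-e_{22})^+,\qquad\psi_1=\max\{b_{11},b_{12}\}-\min\{u_2,\ e_{21}+b_{11},\ e_{22}+b_{12}\}.
\]
Exchanging the users defines $\varphi_2,\psi_2$, with $d_2\le\min\{\E\varphi_2,\E\psi_2\}$.

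We claim that all four functions are nonincreasing in $u_1$ on $[\alpha_{1w},\alpha_{1s}]$, where $\{w,s\}=\{1,2\}$ and $\alpha_{1w}\le\alpha_{1s}$. On this interval $b_{1w}=e_{1s}=0$, $e_{1w}=u_1-\alpha_{1w}$, and $b_{2w}$ is constant. Also $b_{1s}$ is nonincreasing, and $b_{2s}$ is nondecreasing with slope at most one. The claim for $\varphi_1$, $\psi_1$ and $\varphi_2$ follows directly. The function $\psi_2$ is the larger of
\[
\max\{b_{2w},b_{2s}\}-u_1+(\alpha_{1w}-b_{2w})^+\qquad\text{and}\qquad(b_{2w}-b_{2s})^+,
\]
and both are nonincreasing. The same argument applies to $u_2$.

We may therefore assume $u_i\le\min\{\alpha_{i1},\alpha_{i2}\}$, so that every $e_{ik}$ is zero. The bands then depend only on $z=u_2-u_1$:
\[
b_{11}=(\mu_1+z)^+,\quad b_{21}=(-\mu_1-z)^+,\quad b_{22}=(\mu_2-z)^+,\quad b_{12}=(z-\mu_2)^+.
\]
Lowering both floors equally cannot decrease any of the four functions. So we take $u_2=z^+$ and $u_1=(-z)^+$, with $-\min\{\alpha_{11},\alpha_{12}\}\le z\le\min\{\alpha_{21},\alpha_{22}\}$. Then
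\[
\varphi_1=b_{11},\qquad\psi_1=\max\{b_{11},b_{12}\}-\min\{z^+,b_{11},b_{12}\},
\]
and symmetrically for User 2.

Conversely, for each fixed $z$ in this range the pair $d_i=\min\{\varphi_i,\psi_i\}$ belongs to $\D$. To see this, take $J_{11}=J_{22}=0$, $J_{12}=\min\{z^+,b_{11},b_{12}\}$ and $J_{21}=\min\{(-z)^+,b_{21},b_{22}\}$ in Theorem \ref{thm:lp}. That theorem also shows that $\D$ is convex.

\subsection{Regime 1}
If $\sigma\ge0$, then $b_{12}\le b_{11}$ and $b_{21}\le b_{22}$. Hence $\psi_i\le\varphi_i$, and
\[
\psi_1=(\mu_1+\min\{z,\mu_2^+\})^+,\qquad\psi_2=(\mu_2+\min\{-z,\mu_1^+\})^+.
\]
Clipping $z$ to $[-\mu_1^+,\mu_2^+]$ decreases neither function. So we may assume
\[
-\min\{\alpha_{12},\mu_1^+\}\le z\le\min\{\alpha_{21},\mu_2^+\}.
\]
On this interval $\psi_1=(\mu_1+z)^+$ and $\psi_2=(\mu_2-z)^+$ are convex. Thus $(\E\psi_1,\E\psi_2)$ is dominated by a mixture of the values at the two endpoints. These values are achievable, and they are the two points in the theorem.

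\subsection{Regime 2}
Let $\sigma<0$, and put
\[
\varphi_1^*=(\mu_1+\min\{\alpha_{21},\alpha_{22}\})^+,\qquad\psi_1^*=\mu_1^+-\sigma=\max\{-\mu_2,-\sigma\}.
\]
Define $\varphi_2^*,\psi_2^*$ symmetrically. Then $d_i^*=\min\{\varphi_i^*,\psi_i^*\}$. There are three cases.
\begin{enumerate}
\item If $z\ge-\mu_1$, then $\varphi_2=\psi_2=0$ and $\varphi_1\le\varphi_1^*$. Also $\psi_1=\max\{\min\{z,0\}-\mu_2,\,-\sigma\}\le\psi_1^*$.
\item If $z\le\mu_2$, the same holds with the users exchanged.
\item If $\mu_2<z<-\mu_1$, then $\varphi_1=\varphi_2=0$. Also $\psi_1,\psi_2\ge0$ and $\psi_1+\psi_2=-\sigma\le\min\{\psi_1^*,\psi_2^*\}$.
\end{enumerate}
In each case $(\varphi_1,\psi_1,\varphi_2,\psi_2)$ is dominated by a mixture of $(\varphi_1^*,\psi_1^*,0,0)$ and $(0,0,\varphi_2^*,\psi_2^*)$. The same is then true of its expectation. So $d_1\le\theta d_1^*$ and $d_2\le(1-\theta)d_2^*$ for some $\theta\in[0,1]$.

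If $d_1^*>0$, the choice $z=\min\{\alpha_{21},\alpha_{22}\}$ falls in the first case and gives $(\varphi_1,\psi_1)=(\varphi_1^*,\psi_1^*)$. Thus $(d_1^*,0)\in\D$, and likewise $(0,d_2^*)\in\D$. \hfill$\square$

\section{Conclusion}\label{sec:concl}
Under finite precision CSIT, a secure code gives each receiver a floor, above which the inputs are resolved separately and below which the levels are filled with randomness. This determines the secure GDoF region of every network of degree two, including the general two user and many-to-one channels, and it shows that Gaussian codes suffice there. For arbitrary networks, exact membership in the region is undecidable. That result takes $K$ as part of the input, so it does not exclude a formula for a fixed small $K$. We have not determined the region of the fully connected three user channel, and we do not know whether the $O(\log\log P)$ gap can be made constant.

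\appendix
\section{Proof of Theorem \ref{thm:many}}
Assign Receivers $1$ and $k$ to Transmitter $k\ge2$, and Receivers $1$ and $2$ to Transmitter 1. By Theorem \ref{thm:lp} we may take $u_k=0$ for $k\ge2$. Write $u=u_1$. Then $b_{11}=(\alpha-u)^+$, $b_{21}=0$ and $b_{kk}=p_k(u)$, and $J_{21}=0$ is forced.

The constraints \eqref{eq:jam} are void at Receivers $k\ge2$, so we may set $J_{1k}=0$ for all $k$. The constraints \eqref{eq:dec} reduce to $d_1\le\E(\alpha-u)^+$ and $d_k+J_{kk}\le\E p_k(u)$. For $k\ge2$ we have $e_{1k}+b_{kk}=(u-\beta_k+\gamma_k)^+$. Hence $c_1(S)=c_1(S\cup\{1\})=(u-\lambda_S)^+$, while $c_1(\{1\})=0$. The best choice is $J_{kk}=\E p_k(u)-d_k$, which gives \eqref{eq:many}.

In the symmetric case write $p=p_k$. Every proper subset $S$ of $\{2,\dots,K\}$ has $\lambda_S\ge u$, so its constraint is redundant. The remaining bounds are the coordinates of $\E F(u)$, where
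\[
F(u)=\big((\alpha-u)^+,\ p(u),\ (K-1)p(u)-(u-\lambda)^+\big),\qquad\lambda=\max\{\alpha,\beta-1\}.
\]
On $[0,\min\{\alpha,\beta\}]$ each coordinate of $F$ is convex. For $u\ge\min\{\alpha,\beta\}$ we have $F(u)\le F(\beta)$. This is clear if $\alpha\ge\beta$. If $\alpha<\beta$, it holds because $p$ is nondecreasing and has slope one on $[\lambda,\beta]$.

So we may let $u=\beta$ with some probability $\theta$, and $u=0$ otherwise. The first coordinate of $\E F(u)$ is then $\alpha-\theta\min\{\alpha,\beta\}$. The other two are the right sides of the last two bounds in \eqref{eq:sym}, and both are nondecreasing in $\theta$. Taking the largest $\theta$ that $d_1$ allows proves \eqref{eq:sym}. \hfill$\square$

\section{Proof of Theorem \ref{thm:und}}
\subsection{The Network}
Let the matroid have ground set $[N]$, with $N\ge2$, and rank function $\rk$. The network has the following users:
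\begin{itemize}
\item a \emph{block user} $j$ and a \emph{partner} $j'$ for each $j\in[N]$;
\item a \emph{probe} $p_S$ for each nonempty $S\subseteq[N]$;
\item an eavesdropper $o_I$ and a helper $s_I$ for each nonempty independent set $I$;
\item a \emph{master helper} $0$, and one \emph{private helper} for each block user, partner and probe.
\end{itemize}
Helpers have GDoF zero and their receivers hear nobody. The links in the table have strength one, and all others have strength zero.
\begin{center}
\begin{tabular}{lll}
Receiver & GDoF & Transmitters heard\\\hline
$j$ & $1/N$ & all block users, $j'$, every $s_I$ with $j\in I$, its private helper\\
$j'$ & $1-1/N$ & $j'$, $j$, its private helper\\
$p_S$ & $(|S|-\rk S)/N$ & $p_S$, $0$, the block users outside $S$, its private helper\\
$o_I$ & $0$ & $0$, $s_I$, the block users in $I$
\end{tabular}
\end{center}
Let $d$ be this GDoF tuple, and let $m=\lfloor L\rfloor$.

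\subsection{Converse}
Suppose that $d\in\D$. For each receiver in the table, let
\[
A_i=\{(t,s)\in[n]\times[m]:s\le m-U_i(t)\}.
\]
For $A\subseteq[n]\times[m]$ determined by $\Omega$, let $X_k^A$ collect the $s$th fractional bits of $X_k(t)$ over $(t,s)\in A$. Given $\Omega$, the variable $T_{ik}$ is equivalent to $X_k^{A_i}$ whenever $i$ hears $k$. Put $\|A\|=\E|A|/(nm)$ and $\hH=\HO/(nm)$. In this subsection all relations hold up to $o(1)$ as $P\to\infty$.

We use three consequences of Lemmas \ref{lem:floor} and \ref{lem:split}.
\begin{enumerate}
\item[(a)] If Receiver $i\ne k$ hears a block user or partner $k$, then $d_k\le\|A_k\setminus A_i\|$. This follows from \eqref{eq:rate}.
\item[(b)] If $i$ is a block user or probe, then
\[
d_i+\hH(X_i^{A_i}\mid W_i)+\sum_{k\ne i\text{ heard by }i}\hH(X_k^{A_i})\le\|A_i\|.
\]
This follows from \eqref{eq:F2} with $v\equiv m$, together with \eqref{eq:split} and \eqref{eq:rate}.
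\item[(c)] If $B$ is a union of some of the sets $A_j$, then
\[
\|B\setminus A_i\|\le\sum_{k\text{ heard by }i}\hH(X_k^B\mid W_k).
\]
This follows from \eqref{eq:F3}, with $v$ the pointwise minimum of $U_i$ and the floors that define $B$.
\end{enumerate}

\emph{Blocks.} By (a), $\|A_j\setminus A_{j'}\|\ge1/N$ and $\|A_{j'}\setminus A_j\|\ge1-1/N$. Hence $\|A_j\|=1/N$. By (a) again, $\|A_j\cap A_i\|=0$ for every other receiver $i$ that hears $j$. In particular, $A_1,\dots,A_N$ partition $[n]\times[m]$ up to negligible sets. Write $A_S=\bigcup_{j\in S}A_j$. Since $d_j=\|A_j\|$, (b) gives
\begin{equation}\label{eq:silent}
\hH(X_j^{A_j}\mid W_j)=0,\qquad\hH(X_k^{A_j})=0\quad\text{for all }k\ne j\text{ heard by }j.
\end{equation}

\emph{Probes.} The probe $p=p_S$ hears the block users outside $S$, so $\|A_p\setminus A_S\|=0$. By (b),
\[
\hH(X_0^{A_S})\le\hH(X_0^{A_p})+\|A_S\setminus A_p\|\le\|A_S\|-d_p=\rk(S)/N.
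\]

\emph{Eavesdroppers.} Receiver $o_I$ hears the block users in $I$, so $\|A_I\cap A_{o_I}\|=0$. Apply (c) with $B=A_I$. By \eqref{eq:silent} and subadditivity, the terms of $s_I$ and of the block users vanish. Hence $\hH(X_0^{A_I})\ge|I|/N$.

Every set $S$ contains an independent set of size $\rk(S)$. Therefore $N\hH(X_0^{A_S})\to\rk(S)$ for all $S$. The left side is a scaled average, over the values of $\Omega$, of entropy functions of the finite variables $X_0^{A_1},\dots,X_0^{A_N}$. The closure of the set of entropy functions is a convex cone \cite{Yeu}. So the matroid is almost entropic.

\subsection{Achievability}
Suppose that the matroid is almost entropic, and fix $\eta>0$. For all large $m$ there are jointly distributed $\xi_1,\dots,\xi_N\in\{0,\dots,2^m-1\}$ such that
\begin{equation}\label{eq:xi}
|H(\xi_S)-m\rk(S)|\le\eta m\qquad\text{for all }S.
\end{equation}
To construct them, choose finite variables $\zeta_j$ whose joint entropies are within a small $\eta'$ of $\rk$. Take $\lfloor m/(1+2\eta')\rfloor$ independent copies of the tuple, and compress the copies of each $\zeta_j$ by an almost lossless source code of $m$ bits. By Fano's inequality, the compression changes each joint entropy by $o(m)$.

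We apply Lemma \ref{lem:bin} with blocks of $N$ slots and without $Q$. As in Section \ref{sec:ach}, terms of strength zero may be deleted. A symbol $\xi\in\{0,\dots,2^m-1\}$ is sent as $2^{-m}\xi/\sqrt{2K}$. A receiver that sees such a symbol alone in noise determines it up to $O(1)$ bits.

The master helper sends $\xi_j$ in slot $j$. The following transmitters send independent uniform symbols in the slots listed, and are silent otherwise:
\begin{itemize}
\item block user $j$ in slot $j$, and its partner in all other slots;
\item probe $p_S$ in the slots of $S$;
\item helper $s_I$ in the slots outside $I$;
\item each private helper in the slots where its user is silent.
\end{itemize}
For a block user, partner or probe, $V_k$ is the tuple of its symbols. For the other users $V_k$ is constant.

Block users and partners see no interference in their active slots. They obtain $m-O(1)$ and $(N-1)m-O(1)$ bits, respectively. In its active slots, probe $p_S$ sees only its own symbols and $\xi_S$. Thus
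\[
I(V_{p_S};\bY_{p_S})\ge I(V_{p_S};\bY_{p_S}\mid\xi_S)-H(\xi_S)\ge(|S|-\rk S-\eta)m-O(1).
\]

None of these receivers sees another message in its active slots. In each remaining slot the output has differential entropy at most $m+O(1)$, and the private helper alone contributes $m-O(1)$. So their leakage is $O(1)$, even if $\xi_1,\dots,\xi_N$ are revealed.

At $o_I$ we have $h(\bY)\le Nm+O(1)$. Given all the $V_k$, the slots in $I$ have differential entropy at least $H(\xi_I)-O(1)$. Given also these slots and all the $\xi_j$, the helper $s_I$ contributes $(N-|I|)m-O(1)$ in the other slots. Since $\rk I=|I|$, \eqref{eq:xi} bounds the leakage by
\[
|I|m-H(\xi_I)+O(1)\le\eta m+O(1).
\]

All these estimates are uniform in the coefficients. Lemma \ref{lem:bin} gives the rates $(Ld_k-O(\eta L)-O(1))^+$. Letting $\eta\to0$ slowly as $P\to\infty$ shows that $d\in\D$. This proves the equivalence, and undecidability follows from \cite{Ya}. \hfill$\square$

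\end{document}
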